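\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\ba{\mathbf{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\title{On periodic Jacobi--Perron expansions with a prescribed coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jacobi--Perron algorithm expands a vector of $m$ real numbers into a multidimensional continued fraction. When the expansion is periodic, the coordinates of the vector are algebraic of degree at most $m+1$. For $m\geq 2$ it has been an open problem whether every real algebraic number of degree $m+1$ arises in this way. In this paper, we prove that it does for every $m\geq 3$. More precisely, we show that every irrational element of a real number field of degree at least $4$ can be completed, together with $1$, to a basis of the field having a periodic expansion. As a consequence, an irrational number is algebraic if and only if it is a coordinate of a vector with a periodic expansion. The case $m=2$ remains open; for cubic irrationals we obtain periodic expansions in dimension $5$.
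\end{abstract}

\section{Introduction}

By Lagrange's theorem, every real quadratic irrational has a periodic continued fraction. (Throughout the paper, \emph{periodic} means eventually periodic.) Hermite \cite{Her} asked for periodic representations of algebraic numbers of higher degree, and the classical candidate is the algorithm of Jacobi \cite{Jac} and Perron \cite{Per}, which acts on vectors of $m$ real numbers. If the expansion of a vector is periodic, then its coordinates lie in a number field of degree at most $m+1$. Much less is known in the opposite direction. The computations of \cite{EH} suggest that some bases of cubic fields have a non-periodic expansion. Periodicity has been proved mostly for special families, see, e.g., \cite{Ada}, \cite{Ber}, \cite{LR}, \cite{Vou}, or for modified algorithms, like the one of Karpenkov \cite{Kar} for totally real cubic vectors.

In order to represent a single number $\alpha$ by the Jacobi--Perron algorithm, one has to choose the other $m-1$ coordinates. This leads to the following form of Hermite's problem: \emph{given a real algebraic number $\alpha$ of degree $m+1$, can the other coordinates be chosen so that the expansion is periodic?} The question is recorded as open in \cite[Section 4]{MT}. The closest result is due to Dubois and Paysant-Le Roux \cite{PD}, who used Pisot units to prove that every real number field has \emph{some} basis with a periodic expansion; see \cite{DP} and \cite{Bou} for degrees $3$ and $4$. Their theorem prescribes the field, but not a coordinate. For a prescribed cubic irrational, Murru \cite{Mur} found a periodic ternary continued fraction, whose partial quotients are however rational numbers and are not those of Jacobi's algorithm.

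In this paper, we answer the question affirmatively for every $m\geq 3$. We prove in Theorem \ref{thm:main} that, if $K$ is a real number field of degree $m+1\geq 4$ and $\alpha\in K$ is irrational, then $K$ has infinitely many bases $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ which contain $\alpha$ in a prescribed position and have a periodic expansion. In Section \ref{sec:pre}, we fix the notation and reduce the problem to making an auxiliary sequence in $\ZZ+\ZZ\alpha$ tend to zero. In Section \ref{sec:rec}, we exhibit a block of $m+1$ steps by which the algorithm reproduces linear recurrences with a dominant first coefficient, regardless of the signs of the other coefficients. Section \ref{sec:units} provides the Pisot units that determine the period. In Section \ref{sec:per}, we construct a preperiod leading from $\alpha$ to this period, by solving a linear Diophantine system with the help of a sieve. We conclude with the case $m=2$, which our method does not reach.

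\section{Preliminaries and notation}\label{sec:pre}

Starting from $\bm\alpha_0=(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})\in\RR^m$, the Jacobi--Perron algorithm defines the vectors of \emph{partial quotients} $\ba_n=(a_n^{(1)},\ldots,a_n^{(m)})$ by $a_n^{(j)}=\lfloor\alpha_n^{(j)}\rfloor$ and
\[
\alpha_{n+1}^{(1)}=\frac1{\alpha_n^{(m)}-a_n^{(m)}},\qquad
\alpha_{n+1}^{(j)}=\frac{\alpha_n^{(j-1)}-a_n^{(j-1)}}{\alpha_n^{(m)}-a_n^{(m)}},\quad j=2,\ldots,m.
\]
We assume $m\geq3$ and we put $d=m+1$. For $\ba\in\ZZ^m$, let $\mathcal A(\ba)$ be the unimodular matrix given by
\[
\mathcal A(\ba)\,(y_1,\ldots,y_d)^{\mathsf T}=(a^{(1)}y_1+y_2,\ \ldots,\ a^{(m)}y_1+y_d,\ y_1)^{\mathsf T}.
\]

We fix a number field $K\subset\RR$ of degree $d$, an irrational $\alpha\in K$ and an index $\iota\in\{1,\ldots,m\}$. We denote by $\OO$ the ring of integers of $K$, by $\Tr$ the trace and by $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_d$ the embeddings of $K$ into $\mathbb C$. For $x\in K$, we write $|x|$ for its absolute value as a real number and $\|x\|=\max_j|\sigma_j(x)|$. We put
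\[
E=\QQ+\QQ\alpha,\qquad L_0=\ZZ+\ZZ\alpha,\qquad h(x+y\alpha)=y\quad(x,y\in\QQ).
\]
A \emph{lattice of $E$} is a subgroup $L$ generated by a basis of $E$. An element of $L$ is \emph{primitive} if it belongs to $pL$ for no prime $p$. Notice that if nonzero elements $s\in L$ tend to $0$ in $\RR$, then $\|s\|\asymp|h(s)|\to\infty$.

To every sequence $\ba_0,\ba_1,\ldots$ in $\ZZ^m$ we associate the sequence $(V_n)_{n\geq-d}$ defined by
\begin{equation}\label{eq:V}
V_n=a_n^{(1)}V_{n-1}+\ldots+a_n^{(m)}V_{n-m}+V_{n-d},\qquad n\geq0,
\end{equation}
where $V_{-\iota}=1$, $V_{-d}=-\alpha$ and the other initial values are $0$. These are the usual errors of the convergents with respect to $\alpha$, as in \cite[Section 2]{MT}. The rows $W_n=(V_{n-1},\ldots,V_{n-d})$ satisfy $W_{n+1}=W_n\mathcal A(\ba_n)$. In particular, any $d$ consecutive terms of $(V_n)$ generate $L_0$.

\begin{definition}
A vector $\ba\in\ZZ^m$ is \emph{regular} if $0\leq a^{(j)}<a^{(1)}$ for $j=2,\ldots,m$.
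\end{definition}

The following criterion is a variant of classical facts \cite{Per}.

\begin{proposition}\label{prop:crit}
Let $(\ba_n)_{n\geq0}$ be a periodic sequence in $\ZZ^m$ such that $\ba_n$ is regular for $n\geq1$ and $V_n\to0$. Then $(\ba_n)$ is the Jacobi--Perron expansion of a vector $\bm\alpha_0$ with $\alpha_0^{(\iota)}=\alpha$. Moreover, $(\bm\alpha_0,1)^{\mathsf T}$ is the image under a unimodular matrix of an eigenvector, with eigenvalue greater than $1$, of the product of the matrices $\mathcal A(\ba_n)$ over a period.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of nonzero $\mathbf y\in\RR^d$ with $0\leq y_j\leq y_1$ for all $j$. If $\ba$ is regular and $\mathbf y\in\mathcal D$, then the first coordinate of $\mathcal A(\ba)\mathbf y$ is $a^{(1)}y_1+y_2$ and the others are at most $a^{(1)}y_1$. Hence $\mathcal A(\ba)$ maps $\mathcal D$ into itself, and it maps the positive vectors of $\mathcal D$ into the interior of $\mathcal D$. A product of $d$ such matrices maps $\mathcal D$ to positive vectors.

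Let the period start at $n_0\geq1$. By Brouwer's theorem, the product over the period has an eigenvector $\mathbf y_{n_0}\in\mathcal D$. Define $\mathbf y_n$ for all $n\geq0$ by $\mathbf y_n=\mathcal A(\ba_n)\mathbf y_{n+1}$. For $n\geq1$, the vector $\mathbf y_n$ is the image of a point of $\mathcal D$ under arbitrarily long products, so it is interior to $\mathcal D$. The first coordinates of these vectors strictly decrease. Thus $(\mathbf y_n)$ is bounded and the eigenvalue exceeds $1$. The numbers
\[
\alpha_n^{(j)}=\frac{y_{n,j}}{y_{n,d}}=a_n^{(j)}+\frac{y_{n+1,j+1}}{y_{n+1,1}}
\]
satisfy the equations of the algorithm. Finally, $W_n\mathbf y_n$ does not depend on $n$ and tends to $0$, so that $0=W_0\mathbf y_0=y_{0,d}(\alpha_0^{(\iota)}-\alpha)$.
\end{proof}

We now prove three results which will be used for choosing the preperiod.

\begin{lemma}\label{lem:cone}
Let $x_0,x_1,\ldots,x_m\in E$, where $x_1,\ldots,x_m$ span $E$, and put $\Phi(\ba)=\sum_{j=1}^ma^{(j)}x_j$. Let $\mathcal C\subset\RR^m$ be an open convex cone on which $\Phi$ takes both signs, and let $\mathcal R\subset\ZZ^m$ be a residue class modulo a positive integer. There is a sign $\eta=\pm1$ such that every $s\in x_0+\Phi(\mathcal R)$, with $|s|\leq1$ and $\eta h(s)$ sufficiently large, belongs to $x_0+\Phi(\mathcal R\cap\mathcal C)$. In particular, the latter set meets every open subinterval of $[-1,1]$.
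\end{lemma}

\begin{proof}
The linear map $\widetilde\Phi:\RR^m\to\RR^2$ given by $\widetilde\Phi(\ba)=\sum_ja^{(j)}(x_j,h(x_j))$ is surjective, and its kernel is defined over $\QQ$. The image of $\mathcal C$ is an open convex cone with points on both sides of the vertical axis. Hence $\widetilde\Phi(\mathbf b)=(0,\eta)$ for some $\mathbf b\in\mathcal C$ and $\eta=\pm1$. If $s$ is as in the statement, the point $(s-x_0,h(s-x_0))$ has a real preimage of the form $|h(s)|\mathbf b+O(1)$. Its preimages in $\mathcal R$ form a coset of a fixed lattice of full rank in $\ker\widetilde\Phi$. So one of them has the same form, and it lies in $\mathcal C$ when $|h(s)|$ is large. The last assertion follows from Kronecker's theorem, because $x_0+\Phi(\mathcal R)$ is a coset of a lattice of $E$.
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $L$ be a lattice of $E$, let $q$ be a positive multiple of $6$ and let $\eta=\pm1$. There is a constant $C$ such that the following holds for all large $Z$. Let $y\in L$ be such that $y\notin pL$ for every prime $p\mid q$. Let $\mathcal P$ be a set of at most $Z$ primes not dividing $q$, and choose at most two lines through the origin in $L/pL$ for each $p\in\mathcal P$. Then there exists a primitive $s\in y+qL$, whose reductions avoid all the chosen lines, with
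\[
|s|\leq 1/Z,\qquad 0<\eta h(s)\leq Z^C.
\]
\end{lemma}

\begin{proof}
The ratio of the two elements of a basis of $L$ is an algebraic irrational. Using two consecutive convergents and Liouville's inequality, for every large $R$ we find a basis $P,P'$ of $L$ with
\[
|P|,|P'|\leq 1/R,\qquad 0<\eta h(P),\ \eta h(P')\leq R^{O(1)}.
\]
Every element of $\SL_2(\ZZ/q\ZZ)$ lifts to a matrix of $\SL_2(\ZZ)$ with nonnegative entries. So, at the cost of a bounded factor in these estimates, we may assume $P\equiv y\pmod{qL}$. The elements $s=P+jqP'$ are primitive, and each $p\in\mathcal P$ excludes at most two classes of $j$ modulo $p$.

By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, there is an absolute constant $C_1\geq1$ with the following property: if $z$ is large and $J=z^{C_1}$, then removing at most two classes modulo each prime $5\leq p<z$ leaves $\gg J/\log^2z$ integers in $[1,J]$. We take $z=Z^2$. The primes $p\geq z$ in $\mathcal P$ remove at most $2Z(J/z+1)$ further integers, so that some $j\in[1,J]$ remains. It is now enough to take $R$ equal to a large constant times $JZ$.
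\end{proof}

Let $\mathcal C_0$ be the cone defined by $0<a^{(j)}<a^{(1)}$ for $j=2,\ldots,m$. Its integer points are regular.

\begin{proposition}\label{prop:prefix}
Let $q\geq1$ and let $W\in L_0^d$ be a row whose entries generate $L_0$. There exist $n$, a vector $\ba_0\in\ZZ^m$ and regular vectors $\ba_1,\ldots,\ba_{n-1}$ such that
\begin{itemize}
\item[a)] $W_n\equiv W\pmod{qL_0}$;
\item[b)] $V_{n-1},\ldots,V_{n-m}$ span $E$, and the form $\sum_ja^{(j)}V_{n-j}$ takes both signs on $\mathcal C_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We say that $n$ is good if $|V_{n-1}|<1$ and $V_{n-1}/V_{n-j}$ is an irrational number in $(-1,0)$ for some $j\in\{2,\ldots,m\}$. This implies $b)$. Take $a_0^{(\iota)}=\lfloor\alpha\rfloor$, so that $V_0=-\{\alpha\}$. If $\iota<m$, then $n=1$ is good, with $j=\iota+1$. If $\iota=m$, we take $\ba_1=(\lfloor1/\{\alpha\}\rfloor,0,\ldots,0)$; then $V_1/V_0=-\{1/\{\alpha\}\}$ and $n=2$ is good.

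Suppose that $n$ is good. Since $L_0\cap\QQ V_{n-1}$ is discrete, Lemma \ref{lem:cone} gives a regular $\ba_n$, in any prescribed class modulo $q$, such that $V_n/V_{n-1}$ is irrational and lies in $(-1,0)$. Then $n+1$ is good. Therefore we can multiply $W_n$, modulo $q$, by an arbitrary product of matrices $\mathcal A(\ba)$.

Modulo $q$ these products form a finite group. It contains the cyclic permutation matrix $\mathcal A(\mathbf 0)$ and the transvections $\mathcal A(\ba)\mathcal A(\mathbf 0)^{-1}$, hence all elementary transvections and the image of $\SL_d(\ZZ)$. As $d\geq3$, the group $\SL_d(\ZZ)$ acts transitively on the rows whose entries generate $L_0$, and $a)$ follows.
\end{proof}

\section{On the linear recurrences produced by the algorithm}\label{sec:rec}

The partial quotients in \eqref{eq:V} are nonnegative for $n\geq 1$, while we shall need recurrences with coefficients of both signs. We obtain them by grouping the steps of the algorithm. Put $\theta=12$ if $d$ is even and $\theta=6$ if $d$ is odd.

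\begin{definition}
For $\ba\in\ZZ^m$, the \emph{block} $B(\ba)$ is the following list of $d$ vectors of $\ZZ^m$:
\[
\ba,\quad(6,4,\underbrace{2,\ldots,2}_{d-4},4),\quad(4,2,0,\ldots,0),\quad\underbrace{(12,0,\ldots,0),\ \ldots,\ (12,0,\ldots,0)}_{d-4},\quad(\theta,0,\ldots,0).
\]
\end{definition}

All the vectors after the first one are regular. We shall express the terms of $(V_n)$ along consecutive blocks by means of a single sequence, as is done for the controller form of a linear system \cite{Kai}. Put $\lambda_3=\lambda_d=4$ and $\lambda_i=2$ for $3<i<d$. Put $b_i=12^{i-3}$ for $3\leq i<d$ and $b_d=\theta b_{d-1}$. In $\ZZ[Y]$ we define
\[
u=1-Y,\qquad\Lambda=\sum_{i=3}^d\lambda_ib_iu^{d-i},
\]
\[
Q_1=u^{d-1}-4Y\Lambda,\qquad Q_2=6u^{d-2}+2Y\Lambda,\qquad Q_i=2b_i(u+12)u^{d-i}\quad(3\leq i\leq d),
\]
and
\begin{equation}\label{eq:Fa}
F_{\ba}=uQ_1-Y\sum_{j=1}^ma^{(j)}Q_{d+1-j}=u^d-Y\Big(4u\Lambda+\sum_{j=1}^ma^{(j)}Q_{d+1-j}\Big).
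\end{equation}
Polynomials in $Y$ act on sequences by $Ys_k=s_{k-1}$. Since $F_{\ba}$ has constant term $1$, the equation $F_{\ba}s_k=0$ determines $s_k$ from $s_{k-1},\ldots,s_{k-d}$.

\begin{proposition}\label{prop:block}
Suppose that $d$ consecutive terms of a solution of \eqref{eq:V} are $Q_1s_{k-1},\ldots,Q_ds_{k-1}$, and that the next partial quotients form the block $B(\ba)$. If $s_k$ is defined by $F_{\ba}s_k=0$, then the next $d$ terms are $Q_1s_k,\ldots,Q_ds_k$.
\end{proposition}

\begin{proof}
For the first term this is the definition of $F_{\ba}$. For the other terms, \eqref{eq:V} follows from the identities
\[
uQ_2=6Q_1+Y\sum_{i=3}^d\lambda_iQ_i,\qquad uQ_3=4Q_2+2Q_1,\qquad uQ_i=\frac{b_i}{b_{i-1}}Q_{i-1}\quad(4\leq i\leq d).
\]
These are immediate from the definitions, because $\sum_{i=3}^d\lambda_iQ_i=2(u+12)\Lambda$.
\end{proof}

Let $\mathcal Q=\ZZ Q_2+\ldots+\ZZ Q_d$. The next theorem collects the properties for which the block was chosen.

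\begin{theorem}\label{thm:block}
There exist an integer $M_0\geq1$, a vector $\ba^*\in\ZZ^m$ and $\varepsilon>0$, depending only on $d$, such that
\begin{itemize}
\item[a)] $M_0Y^j\in\mathcal Q$ for $0\leq j\leq d-2$, and $M_0Y^{d-1}\in\mathcal Q+\ZZ Q_1$;
\item[b)] $F_{\ba^*}=u^d$;
\item[c)] if $G=1-g_1Y-\ldots-g_mY^m+(-Y)^d\in\ZZ[Y]$ satisfies
\begin{equation}\label{eq:dom}
G\equiv u^d\pmod{M_0},\qquad\max\{1,|g_2|,\ldots,|g_m|\}\leq\varepsilon g_1,
\end{equation}
then $G=F_{\ba}$ for a regular vector $\ba$.
\end{itemize}
\end{theorem}

\begin{proof}
$a)$ Define $\kappa_2=\kappa_3=1$ and $\kappa_{i+1}=\lambda_{i+1}-(\lambda_i+12\kappa_i)b_i/b_{i+1}$ for $3\leq i<d$. In $\sum_{i=2}^d\kappa_iQ_i$, the coefficient of $u^{d-2}$ is $6-2\lambda_3+2=0$. For $3\leq i<d$, the coefficient of $u^{d-i}$ is
\[
2(\lambda_i+12\kappa_i)b_i+2(\kappa_{i+1}-\lambda_{i+1})b_{i+1}=0.
\]
The numbers $\kappa_4,\ldots,\kappa_{d-1}$ are alternately $2/3$ and $7/6$, while $\kappa_d=8/3$ for $d$ even and $\kappa_d=7/3$ for $d$ odd. Therefore
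\begin{equation}\label{eq:kappa}
\sum_{i=2}^d\kappa_iQ_i=\kappa,\qquad 0<\kappa_i<\kappa_d\quad(2\leq i<d),
\end{equation}
where $\kappa=2b_d(\lambda_d+12\kappa_d)$ is a positive constant. The polynomials $Q_3,\ldots,Q_d$ span over $\QQ$ the multiples of $u+12$ of degree at most $d-2$. By \eqref{eq:kappa}, $Q_2,\ldots,Q_d$ form a basis of the polynomials of degree at most $d-2$. Since $Q_1$ has degree $d-1$ and leading coefficient $\pm1$, we obtain $a)$.

$b)$ By \eqref{eq:Fa}, we must show that $4u\Lambda\in\mathcal Q$. Put $u=12v$, $\mu=24\cdot12^{d-3}$ and
\[
P(v)=2v^{d-3}+\sum_{j=1}^{d-4}v^j+\frac\theta6 .
\]
Then $\Lambda=\mu P/12$, so that
\[
4u\Lambda=4\mu vP,\qquad 4u\Lambda+6Q_2=\mu\big(18v^{d-2}+(1-8v)P\big).
\]
Moreover, $Q_i=\mu(v+1)v^{d-i}$ for $3\leq i<d$ and $(12/\theta)Q_d=\mu(v+1)$. Hence $\mathcal Q$ contains $\mu R(v)$ whenever $R\in\ZZ[v]$ has degree at most $d-2$ and $R(-1)=0$. If $d$ is even, then $P(-1)=0$ and we take $R=4vP$. If $d$ is odd, then $P(-1)=2$ and we take $R=18v^{d-2}+(1-8v)P$.

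$c)$ By $a)$, the polynomial $(u^d-G)/Y$ belongs to $\mathcal Q$. By $b)$ and \eqref{eq:Fa}, it follows that $G=F_{\ba}$ for some $\ba\in\ZZ^m$. From \eqref{eq:kappa} we get
\[
\ba=\frac{g_1}\kappa(\kappa_d,\kappa_{d-1},\ldots,\kappa_2)+O\big(\max\{1,|g_2|,\ldots,|g_m|\}\big),
\]
and this vector is regular if $\varepsilon$ is small enough.
\end{proof}

\begin{example}
For $m=3$ the block is $\ba,(6,4,4),(4,2,0),(12,0,0)$, and
\[
Q_1=u^3+16u^2+176u-192,\quad Q_2=-2u^2-88u+96,\quad Q_3=2u^2+24u,\quad Q_4=24u+288.
\]
Here $3Q_2+3Q_3+8Q_4=2592$ and $\ba^*=(0,-8,0)$.
\end{example}

\section{On the units that determine the period}\label{sec:units}

A prime subscript $p$ on $K$, $E$, $\OO$ or a lattice will denote the tensor product with $\ZZ_p$. We fix a positive multiple $M$ of $6M_0$ such that, for every prime $p\nmid M$, the number $\alpha$ lies in $\OO_p$ and $1,\alpha$ are linearly independent in $\OO_p/p\OO_p$.

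We need units congruent to $1$ modulo an integer much larger than their logarithm. We obtain them from moduli whose multiplicative group has a small exponent, an idea which is used in \cite{APR} and \cite{EPS}.

\begin{proposition}\label{prop:units}
There is a sequence of triples $(t,T,N)$, where $t>1$ is a unit of $\OO$ of norm $1$, $T>1$ is real and $N$ is a positive integer tending to infinity, such that
\begin{itemize}
\item[a)] $|\sigma_j(t)|\asymp1/T$ for $j=2,\ldots,d$;
\item[b)] $t\equiv1\pmod{N\OO}$, and every fixed power of $M$ eventually divides $N$;
\item[c)] $N\ll T$ and $\log T\leq N^{o(1)}$.
\end{itemize}
\end{proposition}

\begin{proof}
For large $X$, let $N$ be the product of $M^{\lfloor\log X\rfloor}$ and of the primes $p\leq X$, $p\nmid M$, which split completely in $K$. By Chebotarev's theorem, $\log N\gg X$. Let $n$ be twice the exponent of $(\OO/N\OO)^\times$. Then $n\to\infty$ and
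\[
\log n\leq\log\operatorname{lcm}\{p-1:p\leq X\}+O(\log X).
\]
Fix $\xi>0$. The primes up to $\xi X$ contribute $O(\xi X+\sqrt X\log X)$ to the logarithm of the least common multiple. A larger prime $\ell$ occurs at most to the first power, and only if $a\ell+1$ is prime for some positive integer $a<1/\xi$. By the upper bound sieve \cite[Theorem 3.12]{HR}, there are $O_\xi(X/\log^2X)$ such primes $\ell\leq X$. Hence $\log n=o(X)$, that is, $n=N^{o(1)}$.

The vectors $(\log|\sigma_j(v)|)_{2\leq j\leq d}$, for $v\in\OO^\times$, form a lattice of full rank in a subspace of $\RR^m$ which contains $(1,\ldots,1)$. By Dirichlet's approximation theorem, there are a unit $v$ and an integer $g$, with $1\leq g\ll n^m$, such that $\big|\log|\sigma_j(v)|+g\big|\leq1/n$ for $j\geq2$. We take $t=v^n$ and $T=e^{gn}$. Since $n$ is even, $t$ is positive and has norm $1$. Properties $a)$ and $b)$ and the bound for $\log T$ are clear. Finally, $(t^{-1}-1)/N$ is a nonzero algebraic integer, so that $N\leq\|t^{-1}-1\|\ll T$.
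\end{proof}

From now on, limits and asymptotic notation refer to this sequence, and we discard finitely many triples whenever necessary. We have $t\asymp T^m$, and $t$ is a Pisot number generating $K$. We put $\tau=1/t$ and we define the $\QQ$-linear surjection
\[
\pi_0:K\to E,\qquad\pi_0(c)=\Tr(c\alpha)-\Tr(c)\,\alpha=\sum_{j=2}^d\sigma_j(c)\big(\sigma_j(\alpha)-\alpha\big).
\]
The embedding $\sigma_1$ does not occur in the sum, so $\pi_0(ct^k)\to0$ in $\RR$ as $k\to\infty$. The next proposition shows that, at the primes dividing $M$, some of these sequences are close to arithmetic progressions.

\begin{proposition}\label{prop:padic}
After passing to a subsequence of triples, the following holds for every prime $p\mid M$. There are a fixed nonzero $\gamma_p\in E_p$ and elements $c_p\in K_p$, depending on the triple, such that $\pi_0(c_p)=0$ and $\pi_0(c_pt^k)\to k\gamma_p$ in $E_p$, uniformly for $k\in\ZZ$.
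\end{proposition}

\begin{proof}
The kernel of $\pi_0$ is the orthogonal $E^\perp$ of $E$ for the trace form. Let $K_0=\{x\in K:xE\subset E\}$. This is a subfield of $K$ contained in $E$, and $x\in K_0$ if and only if $\pi_0(xE^\perp)=0$. Fix a $\QQ$-linear complement $K_1$ of $K_0$ and write $\nu=t-1=\nu_0+\nu_1$ with $\nu_i\in K_i$. We have $\nu_1\neq0$, because $t$ generates $K$.

Let $\|\cdot\|_p$ be the maximum norm on $K_p$ with respect to an integral basis. By Proposition \ref{prop:units}~$b)$, $\|\nu\|_p\to0$. The map which sends $x\in K_1$ to the restriction of $c\mapsto\pi_0(cx)$ to $E^\perp$ is injective, and it remains so over $\QQ_p$. Hence there is $c_p\in E^\perp\otimes\QQ_p$ with
\[
\|\pi_0(c_p\nu_1)\|_p=1,\qquad\|c_p\|_p\ll\|\nu_1\|_p^{-1}.
\]
The binomial series gives $t^k=(1+\nu_0)^k+k\nu_1+O(\|\nu\|_p\|\nu_1\|_p)$, uniformly for $k\in\ZZ$. Since $(1+\nu_0)^k\in K_0$, we obtain
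\[
\pi_0(c_pt^k)=k\,\pi_0(c_p\nu_1)+O(\|\nu\|_p).
\]
By compactness, $\pi_0(c_p\nu_1)$ converges along a subsequence to a nonzero element $\gamma_p$.
\end{proof}

\begin{remark}\label{rem:power}
Propositions \ref{prop:units} and \ref{prop:padic} remain true, with the same $\gamma_p$, if each triple is replaced by $(t^r,T^r,N)$, where the positive integer $r$ is bounded but may depend on the triple. It is enough to replace $c_p$ by $c_p/r$.
\end{remark}

We use this freedom to put $\tau$ in general position with respect to $\alpha$. In $\mathbb C^d$, where products are taken coordinatewise, let
\[
\mathbf e=(1,0,\ldots,0),\quad\mathbf 1=(1,\ldots,1),\quad\mathbf w=(\sigma_j(\alpha)-\alpha)_j,\quad\mathbf z=\Big(0,\frac{\sigma_2(\tau)}T,\ldots,\frac{\sigma_d(\tau)}T\Big).
\]

\begin{proposition}\label{prop:generic}
Let $s_0\in E$ be fixed and nonzero. There is a constant $C_0>0$ such that, after a replacement as in Remark \ref{rem:power},
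\begin{itemize}
\item[a)] the matrix with rows $\mathbf e,\mathbf 1,\mathbf w,\mathbf{wz}$ has a minor of order $4$ of absolute value at least $(\log T)^{-C_0}$;
\item[b)] each of the quadruples $(1,\alpha,\tau,\alpha\tau)$ and $(1,\alpha,s_0\tau,s_0\tau^2)$ is linearly independent over $\QQ$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\mathbf s=(\sigma_j(s_0))_j$, and regard $z_2,\ldots,z_d$ as variables for the moment. We claim that the three matrices with rows
\[
(\mathbf e,\mathbf 1,\mathbf w,\mathbf{wz}),\qquad(\mathbf 1,\mathbf w,\mathbf z,\mathbf{wz}),\qquad(\mathbf 1,\mathbf w,\mathbf{sz},\mathbf{sz}^2)
\]
have generic rank $4$. Eliminating the first column and rescaling the others, we are reduced to the generic independence, on the coordinates $2,\ldots,d$, of the triples
\[
(\mathbf 1,\mathbf w,\mathbf{wz}),\qquad(\mathbf 1,\mathbf w,\mathbf w/\mathbf z),\qquad(\mathbf 1,\mathbf z,\mathbf w/(\mathbf{sz})).
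\]
If $\alpha$ generates $K$, then $w_2,\ldots,w_d$ are distinct and nonzero. The vectors $\mathbf{wz}$ then fill a space of dimension $d-1\geq3$, which settles the first triple. Otherwise, at least one of $w_2,\ldots,w_d$ is zero and at least two are nonzero. A dependence would then force $\mathbf{wz}$ to be a multiple of $\mathbf w$, which is generically false. The second triple is treated in the same way. For the third one, choose $j$ with $w_j\neq0$, give distinct nonzero values to two other variables and let $z_j\to0$. This proves the claim.

Choose a nonzero minor of order $4$ in each matrix. Their product $\Psi$ is a fixed nonzero homogeneous polynomial, say with $J$ monomials. Let $\xi_1,\ldots,\xi_J$ be the values of these monomials at the actual vector $\mathbf z$, so that $|\xi_i|\asymp1$. For $i\neq i'$ we have $\xi_i/\xi_{i'}=\prod_j\sigma_j(t)^{n_j}$, where the $n_j$ are bounded integers which are not all equal. This number is different from $1$, by an argument of Mignotte \cite{Mig}. Indeed, if it were $1$, a Galois conjugation would allow us to assume that $n_1$ is the least exponent. Since the norm of $t$ is $1$, we would get $\prod_{j\geq2}\sigma_j(t)^{n_j-n_1}=1$, whereas the left-hand side has absolute value less than $1$.

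By Baker's theorem \cite[Theorem 3.1]{Bak}, a product of powers of fixed nonzero algebraic numbers, with integer exponents of absolute value at most $B\geq2$, either equals $1$ or has distance at least $B^{-O(1)}$ from $1$. The exponents of $t$ on a system of fundamental units are $O(\log T)$. Therefore $|\xi_i-\xi_{i'}|\geq(\log T)^{-O(1)}$. Inverting a Vandermonde matrix, we find $r\in\{1,\ldots,J\}$ such that $|\Psi(\mathbf z^r)|\geq(\log T)^{-O(1)}$.

We replace the triple by $(t^r,T^r,N)$. The three minors are bounded, so each of them has absolute value at least $(\log T)^{-C_0}$ for a suitable $C_0$. This gives $a)$. The last two minors remain nonzero if $z_1=0$ is replaced by $\tau/T\ll T^{-d}$, and this gives $b)$.
\end{proof}

\section{On the periodicity of expansions with a prescribed coordinate}\label{sec:per}

Our expansion will consist of an initial segment followed by blocks, numbered $0,1,2,\ldots$. By Proposition \ref{prop:block}, the $k$-th block produces a number $s_k$. We choose the initial segment and the block $0$ once for all. The remaining blocks will depend on the triple $(t,T,N)$, and they will bring $(s_k)$ onto a sequence of the form $(\pi_0(ct^k))$.

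Given a basis $\beta,\gamma$ of $E$, put $s_k^*=\beta+k\gamma$ and $L=\ZZ\beta+\ZZ\gamma$. By Theorem \ref{thm:block}~$a)$, the numbers $Q_1s^*_{-1},\ldots,Q_ds^*_{-1}$ generate a lattice between $M_0L$ and $L$. Applying a $\QQ$-linear automorphism of $E$, we may assume that this lattice is $L_0$, so that
\[
M_0L\subset L_0\subset L.
\]
We are still free to apply an element of $\SL(L_0)\cong\SL_2(\ZZ)$. This group is dense in $\prod_{p\mid M}\SL_2(\ZZ_p)$, and $\SL_2(\ZZ_p)$ is transitive on the lines of $E_p$. Hence we may also assume that
\begin{equation}\label{eq:direction}
\gamma\in\QQ_p\gamma_p+ML_p\qquad\hbox{for every }p\mid M,
\end{equation}
where $\gamma_p$ is given by Proposition \ref{prop:padic}. We fix such a basis. Let $\wedge$ be the alternating $\QQ$-bilinear form on $E$ with $\beta\wedge\gamma=1$, and put $\pi(c)=\Tr(c\gamma)\beta-\Tr(c\beta)\gamma$. Then $\pi$ is a nonzero rational multiple of $\pi_0$, and
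\begin{equation}\label{eq:pi}
\pi(c)\wedge x=\Tr(cx)\quad(x\in E),\qquad\|\pi(c)\|\ll\|c\|,\qquad|\pi(c)|\ll\max_{j\geq2}|\sigma_j(c)|.
\end{equation}

\begin{proposition}\label{prop:s0}
There exist an initial segment of partial quotients, a block $0$ and numbers $s_{-d},\ldots,s_0$ with the following properties:
\begin{itemize}
\item[a)] all the vectors of partial quotients, except possibly $\ba_0$, are regular;
\item[b)] the initial segment ends with the terms $Q_1s_{-1},\ldots,Q_ds_{-1}$ of $(V_n)$, and the block $0$ produces the terms $Q_1s_0,\ldots,Q_ds_0$;
\item[c)] $s_k\in s_k^*+ML$ for $-d\leq k\leq0$;
\item[d)] $s_0$ is primitive in $L$ and $|s_0|<\varepsilon|s_{-1}|$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:prefix}, we choose the initial segment so that its last $d$ terms are congruent to $Q_1s^*_{-1},\ldots,Q_ds^*_{-1}$ modulo $MM_0L_0$. By Theorem \ref{thm:block}~$a)$, these terms can be written uniquely as $Q_1s_{-1},\ldots,Q_ds_{-1}$, and $c)$ holds for $k<0$. In particular $s_{-1}\neq0$.

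Let $\mathcal R=\ba^*+M\ZZ^m$. By \eqref{eq:Fa}, the block $B(\ba)$ gives $s_0=x_0+\sum_ja^{(j)}x_j$, where $x_j=Q_{d+1-j}s_{-1}$ and $x_0$ does not depend on $\ba$. Lemma \ref{lem:cone} applies with the cone $\mathcal C_0$, by Proposition \ref{prop:prefix}~$b)$. Let $\Sigma$ be the set of the values of $s_0$ for $\ba\in\mathcal R$; it is a coset of a lattice $L'$. For $\ba\in\mathcal R$ we have $F_{\ba}\equiv u^d\pmod M$, and $u^ds_0^*=0$. Thus $\Sigma\subset\beta+ML$.

The set $\Sigma$ is not contained in $pL$ for any prime $p$. This is clear if $p\mid M$. If $p\nmid M$ and $\Sigma\subset pL$, then $x_1,\ldots,x_m\in pL$, and Theorem \ref{thm:block}~$a)$ shows that $s_0,s_{-1},\ldots,s_{1-d}\in pL$. This is impossible, since the numbers $Q_is_0$ generate $L_0\supset M_0L$.

Take a multiple $q$ of $6$ with $qL\subset L'$. By the Chinese remainder theorem, there is $y\in\Sigma$ with $y\notin pL$ for all $p\mid q$. Lemma \ref{lem:sieve}, with $\mathcal P$ empty, and Lemma \ref{lem:cone} now give a regular $\ba\in\mathcal R$ for which $s_0$ is primitive and as small as we like.
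\end{proof}

These data are now fixed, and implied constants may depend on them. As in the proof, $s_0,\ldots,s_{1-d}$ span $L/pL$ for every $p\nmid M$. We apply Proposition \ref{prop:generic} to this $s_0$. By Proposition \ref{prop:padic}, Remark \ref{rem:power} and \eqref{eq:direction}, after rescaling $c_p$ we have
\begin{equation}\label{eq:cp}
\pi(c_p)=0,\qquad\pi(c_pt^k)\in k\gamma+ML_p\qquad(k\in\ZZ,\ p\mid M).
\end{equation}
Let $\mathcal L=\ZZ[t]\beta+\ZZ[t]\gamma$. This is a free $\ZZ$-module of rank $d$, and $\ZZ[t]=\ZZ[\tau]$ because $t$ is a unit.

\begin{proposition}\label{prop:s1}
The block $1$ can be chosen with regular vectors, in such a way that $s_1\in s_1^*+ML$ is primitive and, putting $H=\|s_1\|$ and $D=s_0\wedge s_1$, we have
\begin{itemize}
\item[a)] $|s_1|\leq(\log T)^{-C_0-2}$ and $H\leq N^{o(1)}$;
\item[b)] $D\equiv1\pmod M$, and $s_1,s_0,s_{-1}$ generate $L$;
\item[c)] for every prime $p\nmid M$, the elements $\beta,\gamma,\tau s_1$ are linearly independent in $\mathcal L/p\mathcal L$;
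\item[d)] for every prime $p\mid D$, the elements $\beta,\gamma,\tau s_1,\tau^2s_1$ are linearly independent in $\mathcal L/p\mathcal L$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p\nmid M$. Then $\mathcal L_p\subset\OO_p$, so elements of $\mathcal L$ which are independent in $\OO_p/p\OO_p$ are independent in $\mathcal L/p\mathcal L$. In particular, $L/pL$ embeds as a plane in $\mathcal L/p\mathcal L$. This plane is not stable under $\tau$, since it generates the whole space over $\FF_p[\tau]$. Hence there is a line $\ell_p\subset L/pL$ such that $\beta,\gamma,\tau s$ are independent in $\mathcal L/p\mathcal L$ whenever the reduction of $s\in L$ is not in $\ell_p$.

Write $u^d=1-\sum_{j=1}^dg_j^*Y^j$ and consider the coset
\[
\Sigma=\Big\{\sum_{j=1}^mg_js_{1-j}+g_d^*s_{1-d}\ :\ g_j\equiv g_j^*\pmod M\Big\}\subset s_1^*+ML.
\]
Put $I=|s_{-1}\wedge s_0|$ and $q=MI$. Since $s_{-1}\wedge s_0\equiv1\pmod M$, the integer $I$ is nonzero and prime to $M$. Moreover, $\Sigma+qL=\Sigma$.

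Let $p\mid I$. The reduction of $\Sigma$ is not contained in the line $\FF_ps_0$, for otherwise $s_0,\ldots,s_{1-d}$ would all lie on this line. Since $\Sigma+Ms_0=\Sigma$, the reduction contains a nonzero point of each of the $p$ other lines. Therefore we can choose $y\in\Sigma$ whose reduction avoids $\FF_ps_0$ and $\ell_p$ for all $p\mid I$.

Let $\mathcal P$ be the set of primes $p\nmid q$ for which one of the quadruples in Proposition \ref{prop:generic}~$b)$ is dependent in $\OO_p/p\OO_p$. Taking minors with respect to an integral basis, we see that these primes divide a nonzero integer of size $T^{O(1)}$. Their number is thus $O(\log T)$. We apply Lemma \ref{lem:sieve} with $Z=(\log T)^{C_0+2}$, excluding the lines $\FF_ps_0$ and $\ell_p$ for $p\in\mathcal P$. We get a primitive $s_1\in y+qL\subset\Sigma$ satisfying $a)$, and the sign of $h(s_1)$ can be prescribed.

By Proposition \ref{prop:s0}~$d)$, the form $\sum_{j=1}^mg_js_{1-j}$ takes both signs on the cone defined by $|g_j|<\varepsilon g_1$ for $j=2,\ldots,m$. We prescribe the sign given by Lemma \ref{lem:cone} for this cone. Then $s_1$ is obtained from a vector $(g_j)$ in the cone, and $g_1\to\infty$ because $H\to\infty$. The corresponding polynomial satisfies \eqref{eq:dom}, and Theorem \ref{thm:block}~$c)$ provides the block.

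We have $D\equiv\beta\wedge(\beta+\gamma)=1\pmod M$. By construction, no prime which divides $I$ or belongs to $\mathcal P$ divides $D$. The index in $L$ of the group generated by $s_1,s_0,s_{-1}$ divides both $D$ and $I$, and this proves $b)$. Property $c)$ holds by the choice of $\ell_p$ if $p\mid I$ or $p\in\mathcal P$. For the other primes it follows from the independence of the first quadruple, as $s_1$ is primitive. Finally, if $p\mid D$, then $p\nmid q$, $p\notin\mathcal P$ and $s_1$ is a nonzero multiple of $s_0$ in $L/pL$. Hence $d)$ follows from the independence of the second quadruple.
\end{proof}

Notice that $1\leq|D|\ll H$. We can now find the sequence onto which $(s_k)$ will be brought.

\begin{proposition}\label{prop:c}
There exists $c\in K$ such that the numbers $\rho_k=\pi(ct^{k-1})$ satisfy
\begin{itemize}
\item[a)] $\rho_k\in s_k^*+ML$ for every $k\in\ZZ$;
\item[b)] $\rho_1=s_1$, $\ (\rho_0-s_0)\wedge s_1=0\ $ and $\ (\rho_{-1}-s_{-1})\wedge s_1\equiv0\pmod D$;
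\item[c)] $\|c\|\leq TN^{-1/3}$, $\ |c|\geq1\ $ and $\ cs_0/D<0$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:pi}, all the $\rho_k$ belong to $L$ if and only if $c$ lies in the dual $\mathcal L^\vee$ of $\mathcal L$ for the trace form. For such $c$, condition $a)$ is a system of linear congruences modulo $M$, and $b)$ reads
\begin{gather}
\Tr(c\beta)=s_1\wedge\beta,\qquad\Tr(c\gamma)=s_1\wedge\gamma,\qquad\Tr(c\tau s_1)=D,\label{eq:three}\\
\Tr(c\tau^2s_1)\equiv s_{-1}\wedge s_1\pmod D.\label{eq:four}
\end{gather}
A system of linear equations and congruences is solvable over $\ZZ$ as soon as it is solvable over every $\ZZ_p$. For $p\nmid M$, the solvability follows from Proposition \ref{prop:s1}~$c)$ and $d)$.

Let $p\mid M$, so that \eqref{eq:four} imposes no condition at $p$. Using a fixed linear section of $\pi$, we choose $c'\in K_p$ of bounded norm with $\pi(c')=s_1$. Since $t\to1$ in $K_p$, we have $\pi(c't^k)\in s_1+ML_p$ for all $k\in\ZZ$. Take $c=c'+xc_p$ with $x\in\ZZ_p$. By \eqref{eq:cp},
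\[
\rho_1=s_1,\qquad\rho_k\in s_1+x(k-1)\gamma+ML_p .
\]
Moreover $\rho_0\wedge s_1=A+Bx$, with $A\equiv0$ and $B\equiv-\gamma\wedge s_1\equiv1$ modulo $M\ZZ_p$. As $D\equiv1\pmod M$, the equation $A+Bx=D$ has a solution $x\in1+M\ZZ_p$. This value gives a solution at $p$. We conclude that some $c\in K$ satisfies $a)$ and $b)$.

It remains to control the size. Let $\Gamma_0=(\OO\beta+\OO\gamma)^\vee\cap E^\perp$, which is a fixed free $\ZZ$-module of rank $d-2$, and let
\[
\Gamma=\{x\in\Gamma_0:\Tr(x\tau s_1)=0\}.
\]
Adding an element of $MD\Gamma$ to $c$ preserves $a)$ and $b)$. The number $\omega=(\tau-1)/N$ lies in $\OO$, and $\Gamma$ is the kernel of the form $x\mapsto\Tr(x\omega s_1)$ on $\Gamma_0$. This form is nonzero, because $\beta,\gamma,\tau s_1$ are independent over $\QQ$, and it has integer coefficients of size $O(HT/N)$ on a fixed basis of $\Gamma_0$. Hence $\Gamma$ contains $d-3$ independent vectors of norm $O(HT/N)$. The solutions of \eqref{eq:three} in $K\otimes\RR$ form an affine space of dimension $d-3$. Therefore each of them lies within distance $O(H^2T/N)$ of an element of $K$ satisfying $a)$ and $b)$.

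Let us add to \eqref{eq:three} the equation $\sigma_1(c)=\pm TN^{-1/2}$, with the sign opposite to that of $s_0/D$. We have $\sigma_j(s_1)=s_1+h(s_1)w_j$. So, after dividing the last equation of \eqref{eq:three} by $Th(s_1)$, the four equations are equivalent to a system in the unknowns $\sigma_j(c)$ with rows
\[
\mathbf e,\qquad\mathbf 1,\qquad\mathbf w,\qquad\mathbf{wz}+O(|s_1|).
\]
Its right-hand side is $O(TN^{-1/2}+H)=O(TN^{-1/2})$. By Propositions \ref{prop:generic}~$a)$ and \ref{prop:s1}~$a)$, the matrix has bounded entries and a minor of absolute value $\gg(\log T)^{-C_0}$. Cramer's rule gives a solution in $K\otimes\mathbb C$ of norm $O((\log T)^{C_0}TN^{-1/2})$, and its real part is a solution in $K\otimes\RR$ with the same bound. Since $H$ and $\log T$ are at most $N^{o(1)}$ and $N\ll T$, a nearby element of $K$ satisfies $a)$, $b)$ and $c)$.
\end{proof}

We are ready to prove our main result.

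\begin{theorem}\label{thm:main}
Let $K$ be a real number field of degree $m+1\geq4$, let $\alpha\in K$ be irrational and let $\iota\in\{1,\ldots,m\}$. There are infinitely many bases $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ of $K$ over $\QQ$ such that $\alpha^{(\iota)}=\alpha$ and the Jacobi--Perron expansion of $(\alpha^{(1)},\ldots,\alpha^{(m)})$ is periodic, with period of length $m+1$.
\end{theorem}

\begin{proof}
We keep $s_{-d},\ldots,s_1$ as above and we define $s_k=\rho_k$ for $k\geq2$. For every $k\geq2$ we shall find a polynomial $G_k$, as in Theorem \ref{thm:block}~$c)$, such that $G_ks_k=0$. We first observe that, by Proposition \ref{prop:s1}~$b)$ and Cramer's rule, every $R\in ML$ can be written as
\begin{equation}\label{eq:repr}
R=M(xs_1+x's_0+x''s_{-1}),\qquad0\leq x''<|D|,\qquad|x|,|x'|\ll H(\|R\|+H),
\end{equation}
with integers $x,x',x''$.

\emph{The case $k=2$.} We have $u^ds_2\in ML$. Applying \eqref{eq:repr} to this number and using $m\geq3$, we obtain
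\[
G_2=1-g_1Y-\ldots-g_mY^m+(-Y)^d\equiv u^d\pmod M
\]
with $G_2s_2=0$ and $|g_j|\ll H$ for $j\geq3$. Thus $s_2=g_1s_1+g_2s_0+R$, where $\|R\|\ll H$. For $j\geq2$ we have $|\sigma_j(ct)|\ll1$, and so \eqref{eq:pi} gives
\[
|s_2|\ll1,\qquad s_0\wedge s_2=-\Tr(cts_0)=-cts_0+O(1).
\]
It follows that $g_1D=-cts_0+O(H)$. By Proposition \ref{prop:c}~$c)$, $g_1$ is positive and $g_1\gg t/H$. Moreover,
\[
|g_2|\,|s_0|\leq g_1|s_1|+O(H).
\]
Since $s_0$ is fixed, $s_1\to0$ and $H^2=o(t)$, we get $g_j=o(g_1)$ for all $j\geq2$. Hence $G_2$ satisfies \eqref{eq:dom}.

\emph{The case $k>d$.} Let
\[
F=\prod_{j=1}^d\big(1-\sigma_j(t)Y\big)=1-\sum_{j=1}^df_jY^j .
\]
By Proposition \ref{prop:units}, we have $F\equiv u^d\pmod M$, the leading term of $F$ is $(-Y)^d$, and
\[
f_1\sim t,\qquad|f_j|\ll tT^{1-j}.
\]
So $F$ satisfies \eqref{eq:dom}. As $F(\tau)=0$, we have $F\rho_k=0$ for every $k$. Since $s_k=\rho_k$ for $k\geq1$, we can take $G_k=F$ for $k>d$.

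\emph{The case $3\leq k\leq d$.} For $i\leq0$ put $\delta_i=\rho_i-s_i\in ML$. By Proposition \ref{prop:c}~$c)$, $\|\delta_i\|\ll T^{2-i}N^{-1/3}$. Therefore the number
\[
R_k=Fs_k=\sum_{j=k}^df_j\delta_{k-j}
\]
belongs to $ML$ and satisfies $\|R_k\|\ll tT^{3-k}N^{-1/3}\leq tN^{-1/3}$. We write $R_k$ as in \eqref{eq:repr}; then $x,x',x''$ are $o(t)$. Since $s_1$ is primitive,
\[
\ZZ s_1=\{y\in L:y\wedge s_1=0\},\qquad\ZZ s_1+\ZZ s_0=\{y\in L:y\wedge s_1\equiv0\pmod D\}.
\]
As $M$ is prime to $D$, Proposition \ref{prop:c}~$b)$ shows that $\delta_0\in M\ZZ s_1$ and $\delta_{-1}\in M(\ZZ s_1+\ZZ s_0)$. Hence we can take $x''=0$ if $k=d-1$, and $x'=x''=0$ if $k=d$. The polynomial
\[
G_k=F-M(xY^{k-1}+x'Y^k+x''Y^{k+1})
\]
then differs from $F$ only in the coefficients of $Y^2,\ldots,Y^m$. It satisfies \eqref{eq:dom}, and $G_ks_k=0$.

Now fix a triple far enough in the sequence. By Theorem \ref{thm:block}~$c)$, each $G_k$ equals $F_{\ba}$ for a regular $\ba$, and we take $B(\ba)$ as the block $k$. The blocks with $k>d$ are all equal, so the resulting sequence of partial quotients is periodic. By Proposition \ref{prop:block}, the block $k$ produces the terms $Q_1s_k,\ldots,Q_ds_k$ of $(V_n)$. By \eqref{eq:pi}, $s_k\to0$ as $k\to\infty$, and so $V_n\to0$. Proposition \ref{prop:crit} shows that we have constructed the Jacobi--Perron expansion of a vector $\bm\alpha_0$ with $\alpha_0^{(\iota)}=\alpha$.

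By Proposition \ref{prop:block} and Theorem \ref{thm:block}~$a)$, the matrix of the period is conjugate over $\QQ$ to the companion matrix of the recurrence defined by $F$. Its eigenvalues are the numbers $\sigma_j(t)$, and only the simple eigenvalue $t$ exceeds $1$. A corresponding eigenvector can be taken with coordinates in $K$. The $\QQ$-span of these coordinates is stable under $t$, hence it is $K$. By Proposition \ref{prop:crit}, $1,\alpha_0^{(1)},\ldots,\alpha_0^{(m)}$ is a basis of $K$.

Finally, the first vector of the repeated block has $a^{(1)}\asymp t$, while the other vectors are fixed. Thus the least period has length $d$, and letting $t\to\infty$ we obtain infinitely many bases.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $\alpha$ be a real algebraic number of degree $n\geq2$, with $n\neq3$. The least length of a vector which contains $\alpha$ and has a periodic Jacobi--Perron expansion is $n-1$.
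\end{corollary}

\begin{proof}
The coordinates of a vector of length $m$ with a periodic expansion have degree at most $m+1$, see \cite{Per} or \cite{Ber}. The length $n-1$ is attained by Lagrange's theorem if $n=2$, and by Theorem \ref{thm:main} with $K=\QQ(\alpha)$ if $n\geq4$.
\end{proof}

\begin{corollary}
A real irrational number is algebraic if and only if it is a coordinate of a vector with a periodic Jacobi--Perron expansion. Every real cubic irrational is a coordinate of such a vector of length $5$.
\end{corollary}

\begin{proof}
In view of Corollary \ref{cor:degree} and its proof, only the case of a cubic $\alpha$ remains. We apply Theorem \ref{thm:main} to $K=\QQ(\alpha,\sqrt2)$.
\end{proof}

\begin{remark}
The hypothesis $m\geq3$ is needed by our method. For $d=3$, the equations \eqref{eq:three} would determine $c$, and nothing would force this element to lie in $\mathcal L^\vee$. We also stress that Theorem \ref{thm:main} concerns suitably chosen bases; it does not decide whether every basis of a real number field has a periodic expansion.
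\end{remark}

We have not been able to treat Jacobi's original algorithm, which is now the only open case of the question considered in this paper. We leave it as the following

\begin{conjecture}
For every real cubic irrational $\alpha$ there exists $\beta\in\QQ(\alpha)$ such that the Jacobi--Perron expansion of $(\alpha,\beta)$ is periodic.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Ada} Adam, B., Families of periodic Jacobi--Perron algorithms in any dimension with period lengths going to infinity, Acta Arith., 177(3), (2017).

\bibitem{APR} Adleman, L. M., Pomerance, C., Rumely, R. S., On distinguishing prime numbers from composite numbers, Ann. of Math., 117, (1983), 173--206.

\bibitem{Bak} Baker, A., Transcendental number theory, Cambridge University Press, Cambridge, (1975).

\bibitem{Ber} Bernstein, L., The Jacobi--Perron algorithm -- its theory and application, Lecture Notes in Mathematics, 207, Springer, Berlin, (1971).

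\bibitem{Bou} Bouhamza, M., Algorithme de Jacobi--Perron dans les corps de nombres de degr\'e 4, Acta Arith., 44, (1984), 141--145.

\bibitem{DP} Dubois, E., Paysant-Le Roux, R., Algorithme de Jacobi--Perron dans les extensions cubiques, C. R. Acad. Sci. Paris S\'er. A, 280, (1975), 183--186.

\bibitem{EH} Elsner, L., Hasse, H., Numerische Ergebnisse zum Jacobischen Kettenbruchalgorithmus in rein-kubischen Zahlk\"orpern, Math. Nachr., 34, (1967), 95--97.

\bibitem{EPS} Erd\H{o}s, P., Pomerance, C., Schmutz, E., Carmichael's lambda function, Acta Arith., 58, (1991), 363--385.

\bibitem{HR} Halberstam, H., Richert, H.-E., Sieve methods, Academic Press, London, (1974).

\bibitem{Her} Hermite, C., Extraits de lettres de M. Ch. Hermite \`a M. Jacobi sur diff\'erents objets de la th\'eorie des nombres, J. Reine Angew. Math., 40, (1850), 261--315.

\bibitem{Jac} Jacobi, C. G. J., Allgemeine Theorie der kettenbruch\"ahnlichen Algorithmen, in welchen jede Zahl aus drei vorhergehenden gebildet wird, J. Reine Angew. Math., 69, (1868), 29--64.

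\bibitem{Kai} Kailath, T., Linear systems, Prentice-Hall, Englewood Cliffs, (1980).

\bibitem{Kar} Karpenkov, O., On a periodic Jacobi--Perron type algorithm, Monatsh. Math., (2024), arXiv:2101.12627.

\bibitem{LR} Levesque, C., Rhin, G., Two families of periodic Jacobi algorithms with period lengths going to infinity, J. Number Theory, 37, (1991), 173--180.

\bibitem{Mig} Mignotte, M., Sur les conjugu\'es des nombres de Pisot, C. R. Acad. Sci. Paris S\'er. I Math., 298, (1984), 21.

\bibitem{Mur} Murru, N., On the periodic writing of cubic irrationals and a generalization of R\'edei functions, Int. J. Number Theory, 11, (2015), 779--799.

\bibitem{MT} Murru, N., Terracini, L., On the finiteness and periodicity of the $p$--adic Jacobi--Perron algorithm, Math. Comp., 89, (2020), 2913--2930, arXiv:1901.04922.

\bibitem{PD} Paysant-Le Roux, R., Dubois, E., Une application des nombres de Pisot \`a l'algorithme de Jacobi--Perron, Monatsh. Math., 98, (1984), 145--155.

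\bibitem{Per} Perron, O., Grundlagen f\"ur eine Theorie des Jacobischen Kettenbruchalgorithmus, Math. Ann., 64, (1907), 1--76.

\bibitem{Vou} Voutier, P., Families of periodic Jacobi--Perron algorithms for all period lengths, J. Number Theory, 168, (2016), 472--486.

\end{thebibliography}
\end{document}
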